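# Sharp criteria and asymptotics for the expected infimum and persistence probabilities of log-normal Brown–Resnick processes

Claude

*Autonomous unpublished manuscript*

> Let $V$ be a centered Gaussian process with stationary increments whose variogram $\gamma$ tends to infinity. We study the expected infimum $\mathcal G_V(T)$ of $e^{\sqrt2V-2\gamma}$ over $[0,T]$ and the associated persistence probability. Dębicki, Hashorva and Novikov gave sufficient conditions for both to be asymptotically determined by the two endpoints. We find a necessary and sufficient condition on $\gamma$, with no regularity assumption. For a class of convex variograms of linear growth, where this condition fails, we also obtain exact asymptotics. Finally, we determine $\ln\mathcal G_V(T)$ within a factor $2$ for every $V$, and to first order for every monotone variogram. This answers a question of the same authors.

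*Key words*: Brown–Resnick stationarity; infimum functional; persistence probabilities; integral test; stationary increments.

*MSC Subject Classification*: 60G15; 60G22; 60G70; 60F10.

## 1. Introduction

Throughout, $V(t)$, $t\in\mathbb R$, is a centered Gaussian process with stationary increments, continuous sample paths and $V(0)=0$. Its variance is $\sigma^2=2\gamma$, where $\gamma$ is the variogram. Put $Y=\sqrt2V-\sigma^2$, so that $e^Y$ is Brown–Resnick stationary in the sense of [10]. We are concerned with
$$\mathcal G_V(T)=\mathbb E\Big\{\inf_{t\in[0,T]}e^{Y(t)}\Big\},\qquad p_V(T,C)=\mathbb P\Big\{\inf_{t\in[0,T]}Y(t)>C\Big\},\quad C<0,$$
under the standing assumption
$$\lim_{T\to\infty}\gamma(T)=\infty.\tag{1.1}$$
Let $\Psi$ be the standard normal tail. Discarding all times except $0$ and $T$ gives
$$\mathcal G_V(T)\le2\Psi\big(\sqrt{\gamma(T)}\big),\qquad p_V(T,C)\le\mathbb P\{Y(T)>C\}.\tag{1.2}$$

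Dębicki, Hashorva and Novikov [5] related the quality of these bounds to
$$\kappa(t,T)=\operatorname{Cov}(V(t),V(T)-V(t))=\gamma(T)-\gamma(t)-\gamma(T-t).$$
By [5, Thm 2.8], both bounds are asymptotically exact if $\kappa(1,T)\to\infty$ and, for some $\varepsilon>0$ and $M>1$,
$$\kappa(t,T)\ge2(1+\varepsilon)\sigma(t)\sqrt{\ln t},\qquad M\le t\le T/2.\tag{1.3}$$
For Brownian motion, in contrast, $\mathcal G_V(T)\sim4\Psi(\sqrt{\gamma(T)})/\gamma(T)$. For a general convex variogram, [5, Prop 2.2] places $\mathcal G_V$ between these two asymptotics.

It is also asked in [5] whether (1.1) implies
$$\lim_{T\to\infty}\frac{-\ln\mathcal G_V(T)}{\gamma(T)}\in(0,\infty).\tag{1.4}$$
This is proved in [5, Thm 2.6] when $\sigma$ is regularly varying with index $H\in(0,1)$, with an explicit limit $A_{B_H}$. The analogous limit for $p_V$ is identified in that theorem only for fractional Brownian motion (fBM). Later work treats high minima on fixed sets [6] and fBM without drift [9]. Capacity asymptotics for the persistence of stationary fields are studied in [8].

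**The main contributions of the paper:**

1. We characterise the variograms for which (1.2) is asymptotically exact. In particular, $\ln t$ in (1.3) can be replaced by $\ln\ln t$, and regular variation with $H>1/2$ suffices on its own.
2. We find exact asymptotics for convex variograms $\gamma(t)=Lt+O(t^{1-\varepsilon})$. For integrated stationary processes with covariance decaying like $t^{-\alpha}$, they exhibit a transition at $\alpha=3/2$.
3. We remove regular variation from the logarithmic asymptotics and show that (1.4) is false in general.

We do not obtain exact asymptotics for $H<1/2$, nor for every convex variogram.

The conditioning on $V(T)$ and the exponential tilt used below come from [5]. Our criterion is modelled on the Kolmogorov–Erdős test [7], and its necessity is proved by the second moment method [3]. Lemma 3.5 rests on an inequality of Bobkov and Götze [2], and is a counterpart for infima of Vitale's bound on the Wills functional [14].

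**Organisation:** Section 2 contains the statements and examples. Auxiliary results and all proofs are in Section 3.

## 2. Main Results

For $t\in[1,T/2]$ define
$$\phi_T(t)=\frac{\kappa(t,T)}{2\sqrt{\gamma(t)}},\qquad\rho_T(t)=\frac{\gamma(t)}{\phi_T(t)^2}\in(0,\infty].$$
Call a finite set $\Lambda\subset[1,T/2]$ *separated* if any two distinct points $s,t\in\Lambda$ satisfy
$$|t-s|\ge1,\qquad\gamma(t-s)\ge\min(\rho_T(s),\rho_T(t)).$$
The following quantity depends only on the variogram:
$$S_V(T)=\sup_{\Lambda\text{ separated}}\ \sum_{t\in\Lambda}\Psi(\phi_T(t)).$$

**Theorem 2.1.** *Under (1.1), the following are equivalent as $T\to\infty$:*

*(i) $\mathcal G_V(T)\sim2\Psi(\sqrt{\gamma(T)})$;*

*(ii) $p_V(T,C)\sim\mathbb P\{Y(T)>C\}$ for some, equivalently for every, $C<0$;*

*(iii) $S_V(T)\to0$.*

**Corollary 2.2.** *(i) The statements of Theorem 2.1 hold if $\kappa(1,T)\to\infty$ and (1.3) is satisfied with $\ln\ln t$ in place of $\ln t$, for some $M>e$.*

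*(ii) They hold if $\sigma$ is regularly varying at infinity with index $H\in(1/2,1]$.*

*(iii) If $\gamma$ is convex, they hold if and only if*
$$\lim_{T\to\infty}\int_1^{T/2}(1+\phi_T(t))\,e^{-\phi_T(t)^2/2}\,\frac{dt}t=0.\tag{2.1}$$

**Remark 2.3.** The order $\sqrt{\ln\ln t}$ is optimal. Let $R_0$ be convex, decreasing and Lipschitz on $[0,\infty)$, with $R_0(t)=t^{-3/2}\ln\ln t$ for large $t$. With $\ell_j=2^{4^j}$ and $A>0$, Pólya's criterion shows that
$$R(t)=AR_0(t)+\sum_{j\ge1}\ell_j^{-1}(1-t/\ell_j)_+$$
is the covariance of a stationary Gaussian process. Let $V$ be the integral of that process. Then $\gamma$ is convex, $\gamma(t)\asymp t\ln\ln t$, and
$$\kappa(t,T)=\int_0^t\!\int_t^TR(v-u)\,dv\,du.$$
In particular $\kappa(1,T)\to\infty$.

For large $t\le T/2$, the term $AR_0$ contributes to $\kappa$ an amount of order $A\sqrt t\ln\ln t$. The $i$th summand contributes at most $\min(\ell_i,tT/\ell_i)$. Hence $\phi_T(t)\ge cA\sqrt{\ln\ln t}$ for large $t$, with a matching upper bound when $T=2\ell_j^{5/2}$ and $t\ge\ell_j^2$. So (1.3) fails for every $A$, whereas (2.1) holds for large $A$ and fails for small $A$.

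Condition (iii) of Theorem 2.1 forces $\kappa(1,T)\to\infty$, so it fails for convex variograms of linear growth. The next result identifies the missing factor as a Brownian probability, although $V$ need not be Markov.

**Theorem 2.4.** *Let $\gamma$ be convex with $\gamma(t)=Lt+O(t^{1-\varepsilon})$ for some $L,\varepsilon>0$. Let $\beta_T$ be a Brownian bridge on $[0,T]$ with variance $4Lt(T-t)/T$, and set*
$$\Pi_V(T)=\mathbb P\{\beta_T(t)+\kappa(t,T)>-1\text{ for all }t\in[0,T]\}.$$
*Then for every $C<0$ there are $c_V,c_{V,C}\in(0,\infty)$ such that*
$$\mathcal G_V(T)\sim c_V\Pi_V(T)\Psi\big(\sqrt{\gamma(T)}\big),\qquad p_V(T,C)\sim c_{V,C}\Pi_V(T)\Psi\big(\sqrt{\gamma(T)}\big).$$
*If $\varepsilon>1/2$, then $T\,\Pi_V(T)$ has a limit in $(0,\infty)$. If $\kappa(t,T)\ge t^\theta$ for $M\le t\le T/2$, with some $\theta>1/2$ and $M>0$, then $\Pi_V(T)$ has a positive limit.*

**Remark 2.5.** Let $V$ be the integral of a continuous stationary Gaussian process with covariance $R\ge0$ and $R(t)\sim ct^{-\alpha}$. Corollary 2.2 and Theorem 2.4 give
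$$\frac{\mathcal G_V(T)}{\Psi(\sqrt{\gamma(T)})}\sim\begin{cases}2,&0<\alpha\le1,\\ \text{const},&1<\alpha<3/2,\\ \text{const}\cdot\Pi_V(T),&\alpha=3/2,\\ \text{const}/T,&\alpha>3/2.\end{cases}$$
Theorem 2.4 also shows that the ratio in [5, Cor 2.11(iii)], bounded there by $e^{O(\sqrt{\ln T})}$, converges to a positive constant.

### 2.1. Logarithmic asymptotics

Put $\bar\gamma(T)=\max_{[0,T]}\gamma$ and
$$m(T)=\mathbb E\sup_{t\in[0,T]}V(t),\qquad D(T)=\max_\mu\iint\gamma(s-t)\,\mu(ds)\mu(dt),$$
where $\mu$ runs over the probability measures on $[0,T]$. Note that $\bar\gamma/2\le D\le\bar\gamma$.

**Theorem 2.6.** *For every $V$ and $T>0$, even without (1.1),*
$$\max\big(D(T),\sqrt2\,m(T)\big)\le-\ln\mathcal G_V(T)\le D(T)+\sqrt2\,m(T).\tag{2.2}$$
*If (1.1) holds and $\gamma(T)\sim\bar\gamma(T)$, in particular if $\gamma$ is nondecreasing, then*
$$-\ln\mathcal G_V(T)=D(T)+\sqrt2\,m(T)+o(\gamma(T)).\tag{2.3}$$

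**Theorem 2.7.** *Assume (1.1) and one of the following:*

*(a) $\gamma(t)/\ln t\to\infty$;*

*(b) $\gamma$ is slowly varying, and $\gamma(t)/\ln t$ is asymptotically equivalent to a nonincreasing function.*

*Then for every $C<0$*
$$-\ln\mathcal G_V(T)\sim D(T)+2\sqrt{D(T)\ln T},\qquad-\ln p_V(T,C)\sim\Big(\sqrt{D(T)}+\sqrt{\ln T}\Big)^2.$$
*In case (b), moreover, $D(T)\sim\gamma(T)$.*

**Remark 2.8.** (i) Under the assumptions of [5, Thm 2.6], the uniform convergence theorem gives $D\sim A_{B_H}\gamma$. Case (a) thus contains that theorem and extends its persistence part from fBM to the whole class. If $\gamma(t)\sim c\ln t$, then
$$\mathcal G_V(T)=T^{-c-2\sqrt c+o(1)},\qquad p_V(T,C)=T^{-(1+\sqrt c)^2+o(1)}.$$

(ii) Statement (1.4) fails even for concave variograms. For $\gamma(t)=\ln(1+\ln(1+t))$ the limit is infinite. For $\gamma(t)=\sum_j\ell_j^{-1/4}\min(t,\ell_j)$, with $\ell_j$ as in Remark 2.3, it does not exist. Indeed, case (a) applies, and $\gamma(Tx)/\gamma(T)$ tends to $x$ along $T=\ell_j$ and to $1$ along $T=j\ell_j$. The ratio in (1.4) therefore tends to $1/2$ and to $1$, respectively.

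(iii) Some condition beyond (1.1) is needed for (2.3). For a large integer $N$ take
$$\gamma(t)=\sum_{k\ge1}(1-\cos(t/N^k))+\ln(1+\ln(1+t)),\qquad T=4\pi N^n.$$
The sum corresponds to independent harmonics with Rayleigh amplitudes distributed as $\mathcal R$. The uniform measure gives $D(T)\ge n$. Adjusting the phases successively for $k=n,\dots,1$ gives $m(T)\ge n\cos(2\pi/(N-1))\,\mathbb E\mathcal R$.

On the other hand, $\mathcal G$ depends only on the variogram [5, Lem 2.1] and is supermultiplicative over independent summands. Applying (2.2) to everything except the first $n$ harmonics, we get
$$-\ln\mathcal G_V(T)\le n\big(1-\ln\mathbb Ee^{-\sqrt2\mathcal R}\big)+o(n).$$
Since Jensen's inequality is strict, (2.3) fails for large $N$.

## 3. Further results and Proofs

Below, $c$ and $K$ are positive constants that do not depend on $T$ and may change from line to line. For the standard Gaussian inequalities see [11]. By the Borell–TIS inequality, the largest oscillation of $V$ over unit intervals in $[0,T]$ is $O(\sqrt{\ln T})$, both in mean and almost surely. The function $\sigma$ is subadditive, so (1.1) gives $\inf_{t\ge1}\gamma(t)>0$. We shall use
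$$\Psi(u-w)\le e^{2uw}\Psi(u),\qquad\Psi(u+w)\le e^{-uw-w^2/2}\Psi(u),\qquad u\ge1,\ w\ge0,\tag{3.1}$$
and
$$\gamma(x+h)+\gamma(x-h)-2\gamma(x)=\operatorname{Cov}(V(x+h)-V(x),V(h))\in[-2\gamma(h),2\gamma(h)].\tag{3.2}$$
There is a spectral measure $F$ on $[0,\infty)$ with $\gamma(t)=\int(1-\cos t\lambda)\lambda^{-2}F(d\lambda)$. Put
$$Q(t)=\int\frac{F(d\lambda)}{1+t^2\lambda^2}=t^{-2}\int_0^\infty e^{-u}\gamma(tu)\,du.\tag{3.3}$$

Following [5], define
$$q_T(t)=\frac{2\gamma(t)+\kappa(t,T)}{2\gamma(T)},\qquad X_T=\sqrt2\,(V-q_TV(T)),\qquad W_T=X_T+\kappa(\cdot,T).$$
Then $Y=W_T+q_TY(T)$, and $W_T$ is independent of $Y(T)$. Also $q_T(T-t)=1-q_T(t)$, and $W_T(T-\cdot)$ has the law of $W_T$. The density of $Y(T)$ is $b_Te_T(y)$, where
$$e_T(y)=e^{-y/2-y^2/(8\gamma(T))},\qquad b_T\sim\tfrac12\Psi\big(\sqrt{\gamma(T)}\big).$$
With $M_T(y)=\inf_{[0,T]}(W_T+yq_T)\le\min(0,y)$ we have
$$\mathcal G_V(T)=b_T\int\mathbb Ee^{M_T(y)}e_T(y)\,dy,\qquad p_V(T,C)=b_T\int\mathbb P\{M_T(y)>C\}e_T(y)\,dy.\tag{3.4}$$
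Replacing $M_T(y)$ by $\min(0,y)$ produces the bounds (1.2).

**Lemma 3.1.** *If $\kappa(1,T)\to\infty$, then $\kappa(\cdot,T)\to\infty$ uniformly on compact subsets of $(0,\infty)$, and $\min_{[0,1]}\kappa(\cdot,T)\to0$.*

Proof of Lemma 3.1: This is implicit in [5]; here is a short argument. Let $e$ be the difference between $\gamma$ and its linear interpolant on $[T-\delta,T]$. Apply (3.2) at a maximiser of $|e|$, with $h$ its distance to the nearer endpoint. This gives $|e|\le2\bar\gamma(\delta)$, and so
$$\kappa(t,T)\ge\frac t\delta\big(\gamma(T)-\gamma(T-\delta)\big)-3\bar\gamma(\delta),\qquad0\le t\le\delta.$$
Integer $\delta$ yields the first claim. Small $\delta$ then yields the second. $\Box$

**Lemma 3.2.** *Suppose that, for some $T_0$,*
$$\kappa(t,T)\ge0\quad\text{for }1\le t\le T-1,\ T\ge T_0.\tag{3.5}$$
*Then for $1\le s\le t$*
$$c\,\frac ts\le\frac{\gamma(t)}{\gamma(s)}\le K\frac{t^2}{s^2},\qquad\bar\gamma(t)\le K\gamma(t),\qquad m(t)\le K\sqrt{\gamma(t)}.$$

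Proof of Lemma 3.2: Subtracting $s$ from $t$ repeatedly gives $\gamma(t)\ge t\gamma(s)/(2s)$ for $t\ge\max(4s,2T_0)$. The other cases of the lower bound follow from $\gamma(s)\le16\gamma(s/4)$ and compactness. The lower bound implies $\bar\gamma\le K\gamma$, and subadditivity of $\sigma$ then gives the upper bound.

For $m(t)$, compare $V$ on the integers with a Brownian motion of variance $K\gamma(t)/t$ per unit time, using the Sudakov–Fernique inequality. The oscillations between integers add $O(\sqrt{\ln(t+1)})=O(\sqrt{\gamma(t)})$. $\Box$

Write $\phi=\phi_T$, $\rho=\rho_T$, $\phi^*=\min_{[1,T/2]}\phi$, and
$$\xi(t)=-V(t)/\sigma(t),\qquad r(s,t)=\mathbb E\{\xi(s)\xi(t)\}.$$
Suppose for the moment that $\phi^*\to\infty$, so that (3.5) holds. If $s,t\in[x,2x]$ are distinct points of a separated set and $\phi^2\le n$ at both, then
$$c\gamma(x)/n\le\gamma(t-s)\le K|t-s|\gamma(x)/x.$$
Thus there are at most $Kn$ such points. Consequently, for separated $\Lambda$ and $u\ge1$,
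$$\sum_{t\in\Lambda\cap[x,2x],\ \phi(t)\ge u}\Psi(\phi(t))\le Ku^2e^{-u^2/2}.\tag{3.6}$$

Call $t\in[1,T/2]$ *low* if $\phi(t)^4\le\min(t,T/t)$, and *high* otherwise. For low $t$ we have $\gamma(t)\ge c\phi(t)^4$. Hence, for large $T$, low points satisfy $\kappa(t,T)\le\gamma(t)$, $t\le T/4$ and $\rho(t)\ge c(\phi^*)^2$. High points in $J_k=[2^k,2^{k+1}]$ satisfy
$$\phi\ge u_k:=\max\big(\phi^*,\min(2^k,T2^{-k-1})^{1/4}\big),\qquad\text{and}\qquad\sum_{0\le k\le\log_2T}e^{-u_k^2/4}\to0.\tag{3.7}$$

The next lemma is what allows us to dispense with regularity of $\gamma$.

**Lemma 3.3.** *Suppose $\phi^*\to\infty$. There is $\delta\in(0,1)$ such that, for large $T$ and low points $s<t$:*

*(i) $1-r(s,t)\ge c\gamma(t-s)/\gamma(s)$ if $1\le t-s\le\delta s$;*

*(ii) $|r(s,t)|\le Ke^{-cj}$ if $[s,t]$ contains low points from $j$ different cells $[(1+\delta)^k,(1+\delta)^{k+1})$.*

Proof of Lemma 3.3: We first show that every low $s$ satisfies
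$$4\gamma(s)-\gamma(2s)\ge\gamma(s)/25.\tag{3.8}$$
Let $\theta=\|V(2s)-2V(s)\|_2/\sigma(s)$, so that $\theta^2=4-\gamma(2s)/\gamma(s)$. Subtracting (3.2) at $x=T-s$ from (3.2) at $x=T$, with $h=s$, gives
$$\gamma(T+s)-\gamma(T-2s)\le3\big(\gamma(T)-\gamma(T-s)\big)+2\theta\gamma(s)\le(6+2\theta)\gamma(s).$$
The last step uses $\kappa(s,T)\le\gamma(s)$. By (3.5) the left side is at least $\gamma(3s)$, while the triangle inequality gives $\sigma(3s)\ge(3-2\theta)\sigma(s)$. For $\theta\le1/5$ we would obtain $6.76\le6.4$. This proves (3.8).

(i) Let $\Delta=\min_a\operatorname{Var}\big(V(s)-a(V(t)-V(s))\big)$. Computing the Gram determinant of $V(s),V(t)$ in two ways gives
$$1-r(s,t)^2=\frac{\gamma(t-s)}{\gamma(t)}\cdot\frac{\Delta}{2\gamma(s)}.$$
The arguments of $e^{is\lambda}-1$ and $e^{it\lambda}-e^{is\lambda}$ differ by $t\lambda/2$ modulo $\pi$. Therefore
$$\Delta\ge\int4\sin^2\frac{s\lambda}2\,\sin^2\frac{t\lambda}2\,\frac{F(d\lambda)}{\lambda^2}=\gamma(s)+\gamma(t)-\frac{\gamma(s+t)+\gamma(t-s)}2.$$
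Since $\gamma(t-s)\le K\delta\gamma(s)$, the right side is at least $\frac12(4\gamma(s)-\gamma(2s))-K\sqrt\delta\,\gamma(s)$. For small $\delta$, (3.8) gives (i).

(ii) By (3.3) and Lemma 3.2, $x^2Q(x)\asymp\gamma(x)$ for $x\ge1$. For every low point $x$,
$$x^2(Q(x)-Q(2x))\ge c\int(1-\cos x\lambda)^2\frac{F(d\lambda)}{\lambda^2}=\frac c2\big(4\gamma(x)-\gamma(2x)\big).$$
Hence $Q(2x)\le(1-c)Q(x)$. Choose $w\in[s,t]$ in the middle one of the $j$ cells. As $Q$ is nonincreasing, both $Q(w)/Q(s)$ and $w/t$ are at most $Ke^{-cj}$. Split the spectral integral of the covariance at $\lambda=1/w$. By the Cauchy–Schwarz inequality,
$$|\operatorname{Cov}(V(s),V(t))|\le K\big(s\sigma(t)+w\sigma(s)\big)\sqrt{Q(w)}.$$
Thus $|r(s,t)|\le K\big(\sqrt{Q(w)/Q(s)}+\sqrt{w/t}\big)$. $\Box$

Proof of Theorem 2.1: *Sufficiency.* Assume (iii). Singletons are separated, so $\phi^*\to\infty$, and in particular $\kappa(1,T)\to\infty$. We claim that $\inf_{[0,T]}W_T\to0$ in probability. By symmetry it suffices to consider $[0,T/2]$. Since $\sqrt2V$ is the sum of $X_T$ and an independent symmetric process,
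$$\mathbb P\Big\{\inf_{[0,T/2]}W_T<-\varepsilon\Big\}\le2\,\mathbb P\Big\{\inf_{[0,T/2]}\big(\sqrt2V+\kappa(\cdot,T)\big)<-\varepsilon\Big\}.$$
The interval $[0,1]$ is negligible by Lemma 3.1 and the continuity of $V$ at $0$. It remains to show that
$$\mathbb P\{\xi(t)>\phi(t)\text{ for some }t\in[1,T/2]\}\to0.$$
Lemma 3.2 gives $\mathbb E\sup_{J_k}|\xi|\le K$. So the high points are negligible by the Borell–TIS inequality and (3.7).

The low points form a compact set. Choose a minimiser $s$ of $\phi$ on it, remove the open set
$$I(s)=\{t:\gamma(t-s)<\rho(s)\},$$
and repeat. For large $T$ each $I(s)$ contains $[s-1,s+1]$. The procedure therefore stops and produces a separated set. Every point removed together with $s$ has $\phi\ge u:=\phi(s)$.

Let $h=\sup\{x:\gamma(x)<\rho(s)\}$. Then $\gamma(h)=\gamma(s)/u^2$, and $1\le h\le s/2$ by Lemma 3.2. On $[s-h,s+h]$ put $R(t)=\xi(t)-r(s,t)\xi(s)$. This process is independent of $\xi(s)$, vanishes at $s$, and satisfies
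$$\|R(t)-R(t')\|_2\le K\sigma(t-t')/\sigma(s).$$
The Sudakov–Fernique inequality and Lemma 3.2 give $\mathbb E\sup R\le K/u$ and $\operatorname{Var}R(t)\le K/u^2$. By Gaussian concentration and (3.1),
$$\mathbb P\Big\{\sup_{I(s)}\xi>u\Big\}\le2\,\mathbb E\Psi(u-\sup R)\le2\Psi(u)\,\mathbb Ee^{2u\sup R}\le K\Psi(u).$$
The low points thus contribute at most $KS_V(T)$, and the claim follows.

By Lemma 3.1 and (3.5), $-o(1)\le q_T\le1+o(1)$ on $[0,T]$. Hence $M_T(y)\to\min(0,y)$ in probability. Dominated convergence in (3.4) proves (i), and (ii) for every $C<0$.

*Necessity.* Assume (i), or (ii) for one $C$. By (3.4) there are $x>0$ and $y_T\in[0,1]$ such that
$$\mathbb P\{M_T(y_T)>-x\}\to1.\tag{3.9}$$

Step 1: $\phi^*\to\infty$. For $t\in[1,T-1]$, let $a\le b$ be the numbers $\gamma(t),\gamma(T-t)$ in increasing order. Then $a\ge c$ and $b\to\infty$ uniformly in $t$. Writing $\kappa=\kappa(t,T)$, we have
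$$q_T(t)\le1+\sqrt{a/\gamma(T)},\qquad\operatorname{Var}X_T(t)=\frac{4ab-\kappa^2}{a+b+\kappa}.$$
Applying (3.9) at the single point $t$ gives
$$\kappa+K\sqrt a\ge\omega_T\sqrt{\operatorname{Var}X_T(t)},$$
where $\omega_T\to\infty$ does not depend on $t$. Suppose that $\kappa/\sqrt a$ were bounded above along a sequence of pairs $(t,T)$ with $T\to\infty$. It would then be bounded, so $\operatorname{Var}X_T(t)\ge a$ eventually, contradicting the last display. Hence $\kappa/\sqrt a\to\infty$ uniformly.

In particular (3.5) holds. Lemma 3.2 now gives $a\ge c\gamma(t)$ for $t\le T/2$, and so $\phi^*\to\infty$.

Step 2: removing the conditioning. For low $t$ put $v_t=\phi(t)+1/\phi(t)$ and $A_t=\{\xi(t)>v_t\}$. We have $0\le q_T(t)\le3\gamma(t)/(2\gamma(T))$ and $\gamma(t)/\gamma(T)\le Kt/T\le K\phi(t)^{-4}$. On $A_t$, therefore,
$$W_T(t)\le-\frac{\sqrt{\gamma(t)}}{\phi(t)}\Big(2-\frac{K|\xi(T)|}{\phi^*}\Big),\qquad\text{while}\qquad\frac{\sqrt{\gamma(t)}}{\phi(t)}\ge c\phi^*.$$
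By (3.9), the probability that $A_t$ occurs for some low $t$ tends to zero.

Step 3: second moment. Suppose that $S_V(T)\ge c$ along a sequence. By (3.6), (3.7) and (3.1), there is a separated set $\Lambda$ of low points with
$$\Sigma:=\sum_{t\in\Lambda}\mathbb P\{A_t\}\ge c.$$
Number the cells meeting $\Lambda$ consecutively, and keep the heaviest residue class modulo a large fixed integer. Then still $\Sigma\ge c$, and Lemma 3.3(ii) gives $r\le1/2$ for points in different cells.

Fix $s\in\Lambda$, put $u=v_s$, and consider the points $t\ne s$ of $\Lambda$ with $v:=v_t\ge u$. Write $r=r(s,t)$. By (3.1),
$$\mathbb P\{A_s\cap A_t\}\le\Psi\Big(\frac{u+v}{\sqrt{2(1+r)}}\Big)\le\Psi(u)\exp\Big(-\frac{v^2-u^2}8-\frac{v^2(1-r)}{16}\Big).\tag{3.10}$$
We distinguish three kinds of points $t$.

- *Same cell.* Consider the points with $v^2-u^2+u^2\gamma(t-s)/\gamma(s)\le k$, where $k\ge1$. Their diameter $h$ and smallest gap $h'\ge1$ satisfy $\gamma(h)\le4k\gamma(s)/u^2$ and $\gamma(h')\ge c\gamma(s)/(u^2+k)$. Lemma 3.2 gives $h/h'\le Kk^2$, so there are at most $Kk^2$ such points. By Lemma 3.3(i) and (3.10), the cell contributes at most $K\Psi(u)\sum_kk^2e^{-ck}$.

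- *Different cell, $r>v^{-2}$.* By Lemma 3.3(ii), such points with $n-1<v^2\le n$ lie in at most $K\ln n$ cells. Each cell contains at most $Kn$ of them. By (3.10) they contribute at most $K\Psi(u)\sum_nn\ln n\,e^{-n/32}$.

- *Different cell, $r\le v^{-2}$.* By Slepian's inequality we may take $r=v^{-2}$. Given $\xi(s)=z>u$, the probability of $A_t$ is at most $2\Psi(v-z/v^2)\le2e^{2z/v}\Psi(v)$. Integration gives $\mathbb P\{A_s\cap A_t\}\le K\Psi(u)\Psi(v)$.

Altogether $\sum_{s,t}\mathbb P\{A_s\cap A_t\}\le K(\Sigma+\Sigma^2)$. The Cauchy–Schwarz inequality yields
$$\mathbb P\Big\{\bigcup_{t\in\Lambda}A_t\Big\}\ge\frac{\Sigma}{K(1+\Sigma)}\ge c,$$
which contradicts Step 2. $\Box$

Proof of Corollary 2.2: (i) The hypothesis says $\phi(t)\ge(1+\varepsilon)\sqrt{2\ln\ln t}$ for $t\ge M$. With Lemma 3.1 this gives $\phi^*\to\infty$. By (3.6), the contribution of $J_k$ to $S_V(T)$ tends to zero and is at most $K(k+1)^{-1-\varepsilon}$. Apply dominated convergence.

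(ii) Put $d(t)=(\gamma(T)-\gamma(T-t))/t$. By (3.2), $|d(2t)-d(t)|\le\gamma(t)/t$. Potter's bound [1, Thm 1.5.6] gives
$$\gamma(t)/t\le K(t/T)^{H-1/2}\gamma(T)/T,\qquad1\le t\le T.$$
For $1\le t\le\delta T$ choose $k$ with $2^kt\in(\delta T,2\delta T]$. Uniform convergence gives $d(2^kt)\ge(1-o(1))\gamma(T)/T$. Summing over the dyadic steps,
$$\frac{\kappa(t,T)}t=d(t)-\frac{\gamma(t)}t\ge\big(1-o(1)-K\delta^{H-1/2}\big)\frac{\gamma(T)}T.$$
Fix a small $\delta$. Uniformly for $x\in[\delta,1/2]$ we have $\kappa(xT,T)/\gamma(T)\to1-x^{2H}-(1-x)^{2H}>0$. Hence $\kappa(t,T)\ge ct\gamma(T)/T$ on $[1,T/2]$. So $\phi(t)\ge c\sqrt{t\gamma(T)/T}$, and (i) applies.

(iii) The function $\kappa(\cdot,T)$ is concave and symmetric. If it vanishes identically along a sequence, both conditions fail. Otherwise $0\le t\,\partial_t\kappa\le\kappa$ on $[1,T/2]$, and $\gamma(t)\le t\gamma'(t)\le3\gamma(t)$. Thus $\ln\phi$ is $3/2$-Lipschitz in $\ln t$, and either condition forces $\phi^*\to\infty$.

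For fixed $A>0$, the integral in (2.1) restricted to
$$J(s)=\{t\in[1,T/2]:|\ln(t/s)|\le A/\phi(s)^2\}$$
is then of order $\Psi(\phi(s))$. For small $A$, Lemma 3.2 shows that these sets are disjoint as $s$ runs through a separated set. Hence (2.1) implies $S_V(T)\to0$.

Conversely, the high points contribute $o(1)$ to (2.1) by (3.7). Let $t_0$ be the smallest low point, if there is one. The low points with $\phi(t)^2>t/t_0$ also contribute $o(1)$, by dominated convergence in the variable $t/t_0$. Convexity gives
$$t_0\gamma'(T/2)-\gamma(t_0)\le\kappa(t_0,T)\le\gamma(t_0),$$
and therefore $\gamma(h)/h\ge\gamma(s)/(2s)$ for $t_0\le h\le s\le T/2$. Each remaining low point $s$ thus satisfies $I(s)\subset\{t:|t-s|\le2s/\phi(s)^2\}$. Covering these points by the greedy procedure above bounds their contribution by $KS_V(T)$. $\Box$

Theorem 2.4 needs a Brownian lemma. Let $g$ be continuous, concave and nondecreasing, with $g(0)=0$ and $g(t)=o(t)$. Put $\kappa_T(t)=g(t)+g(T-t)-g(T)$. Fix $\nu\in(0,1/2)$ and set $\eta(t)=(1+t)^\nu$.

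Let $E$ be the separable Banach space of pairs $w=(w_1,w_2)$ of continuous functions on $[0,\infty)$ such that $w_i/\eta$ has a finite limit at infinity. Its norm is $\|w\|=\max_i\sup|w_i|/\eta$. Let
$$E_+=\{w\in E:w_1(0)>0,\ w_2(0)>0\}.$$
We read a pair as the function on $[0,T]$ equal to $w_1(t)$ for $t\le T/2$ and to $w_2(T-t)$ otherwise. Conversely, a continuous function on $[0,T]$ defines a pair, by reading it from both ends and freezing it at $T/2$. A single function $v$ on $[0,\infty)$ stands for $(v,v)$.

For a standard Brownian bridge $\beta_T$ put
$$P_T(w)=\mathbb P\{\beta_T+\kappa_T+w>0\text{ on }[0,T]\},\qquad h_T(w)=P_T(w)/P_T(1).$$
These functions are increasing in $w$, and log-concave by Prékopa's theorem.

**Lemma 3.4.** *For large $T$, constants $x\ge0$ and $w\in E$,*
$$h_T(x+w)\le K(1+x)^Ke^{K\|w\|}.$$
*For $w\in E_+$, $h_T(w)$ converges to a limit $h(w)\in(0,\infty)$.*

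Proof of Lemma 3.4: We use the following monotonicity [4, Lem 2.6, 2.7]. The law of a Brownian bridge conditioned to stay above a barrier increases stochastically with the barrier and with the boundary values. Letting the length tend to infinity gives the same for Brownian motion.

Put $d=\min(t,T-t)$. If $w$ is positive, comparison with the Brownian excursion bounds the conditional mean of $\beta_T(t)$ by $K\sqrt d$. For concave $\varphi$ vanishing at $0$ and $T$, the Cameron–Martin formula and Jensen's inequality then give
$$P_T(w-\varphi)\ge e^{-\mathcal J(\varphi)}P_T(w),\qquad\mathcal J(\varphi)=K\int\sqrt d\,|\varphi''|(dt)+\frac12\int\varphi'^2\,dt.\tag{3.11}$$
Let $\varphi_r$ equal $\eta(d)$ for $d\ge r$ and $d\,\eta(r)/r$ for $d\le r$. For fixed $\lambda$ and $r$, the quantity $\mathcal J(\lambda\varphi_r)$ is bounded uniformly in $T>2r$. Since $\nu<1/2$, the bound tends to zero as $r\to\infty$.

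Next let $x>0$. Choose $r=cx^2$ so that $\mathbb P\{\beta_T>-x\text{ on }\{d\le r\}\}\ge1/2$. Apply (3.11) with $\varphi=x\min(d/r,1)$, for which $\mathcal J\le K$, and then use monotonicity. This yields
$$P_T(2x+w)\le KP_T(x+w),\qquad w\ge0.\tag{3.12}$$
By (3.11) and (3.12), $P_T(1+\eta)\le KP_T(3)\le KP_T(1)$. Log-concavity gives $h_T(1+\lambda\eta)\le K^{1+\lambda}$ for $\lambda\ge0$, and (3.12) completes the upper bound. Every $w\in E_+$ dominates some $x-\lambda\varphi_r$ with $x>0$. So (3.11) and (3.12) also give $\liminf h_T(w)>0$.

To prove convergence, take $\lambda\ge\max(1,\|w\|)$. It suffices to show that $P_T(w)/P_T(\lambda\eta)$ converges, since the same argument applies to $w=1$. This ratio is the probability of $\{\beta_T+\kappa_T+w>0\}$ for the bridge conditioned to stay above $-\kappa_T-\lambda\eta$. By (3.11), the constraint on $\{d\ge r\}$ fails with conditional probability at most $1-e^{-\mathcal J(2\lambda\varphi_r)}$. We may therefore keep only the constraint on $\{d\le r\}$, for a fixed $r$. This is an increasing event.

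Fix $R>r$. On $\{d\ge R\}$ we either delete the barrier or continue it as a constant. The second operation raises it, because $\kappa_T+\lambda\eta$ is nondecreasing in $d$. The two operations thus give a lower and an upper bound.

Let $\mathbb P_R$ be the law of a Brownian motion $B$ conditioned on $B+g+\lambda\eta>0$ on $[0,R]$. Put
$$Z=(B+g+\lambda\eta)(R),\qquad A^i=\{B+g+w_i>0\text{ on }[0,r]\}.$$
A bridge of length $\ell$ between heights $z_1,z_2>0$ stays positive with probability $1-e^{-2z_1z_2/\ell}$. As $T\to\infty$, the two bounds therefore converge to
$$\prod_{i=1}^2\mathbb P_R\{A^i\}\qquad\text{and}\qquad\prod_{i=1}^2\frac{\mathbb E_R\{Z;A^i\}}{\mathbb E_RZ}.$$
By monotonicity, $\mathbb E_R\{B(R)\mid B(r)=z\}$ increases in $z$, while $\mathbb E_R\{B(R)-z\mid B(r)=z\}$ decreases. Hence $\mathbb E_R\{Z\mid B(r)\}$ is a $1$-Lipschitz function of $B(r)$. Comparison with free Brownian motion and with the three-dimensional Bessel process gives $\mathbb E_R|B(r)|\le K\sqrt r$ and $\mathbb E_RZ\ge c\sqrt R$.

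By the Markov property, the two products differ by $O(\sqrt{r/R})$. The first is nondecreasing in $R$, so they have a common limit. $\Box$

Proof of Theorem 2.4: We may rescale time so that $L=1/4$, and assume $\varepsilon<1$. Then $g(t)=t/4-\gamma(t)$ is as in Lemma 3.4, $\kappa(\cdot,T)=\kappa_T$ and $\Pi_V(T)=P_T(1)$. Take $\nu>(1-\varepsilon)/2$ and define the increasing log-concave functions
$$f_T(w)=\mathbb P\{W_T+w>0\text{ on }[0,T]\}/\Pi_V(T).$$
We shall recover the limit of $f_T$ from that of $h_T$ by Gaussian deconvolution.

Step 1: a convolution identity. By Pólya's criterion, $g$ is the variogram of a continuous Gaussian process $U$ with $U(0)=0$. Take $U$ independent of $V$. Then $\sqrt2(V+U)$ is a standard Brownian motion, and its bridge is $X_T+N_T$, where
$$N_T(t)=\sqrt2\Big[\Big(q_T(t)-\frac tT\Big)V(T)+U(t)-\frac tTU(T)\Big]$$
is independent of $X_T$. Thus
$$h_T(w)=\mathbb Ef_T(w+N_T).\tag{3.13}$$
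We have $|q_T(t)-t/T|\le Kg(t)/T$, and $U(t)/\eta(t)\to0$ almost surely. Since $g'(t)\to0$, distant increments of $U$ decorrelate. Using also the reflection symmetry, we see that $N_T$ converges in law in $E$ to $N=\sqrt2(U_1,U_2)$, where $U_1,U_2$ are independent copies of $U$.

In particular, $\|N_T\|$ has uniformly bounded exponential moments. By (3.13), $f_T(w)\le2h_T(w+K\eta)$. Hence $f_T$ also obeys the upper bound in Lemma 3.4.

Step 2: $\liminf f_T(w)>0$ for $w\in E_+$. Put
$$G_T=X_T(1)+X_T(T-1),\qquad k_T=\operatorname{Cov}(X_T(\cdot),G_T).$$
The functions $k_T$ are uniformly bounded and converge in $E$ to $k=2\operatorname{Cov}(V(\cdot),V(1))$. Convexity of $\gamma$ gives $k(t)\ge4\gamma(\min(t,1))>0$ for $t>0$.

Choose $\delta>0$ with $w'=w-2\delta\eta\in E_+$, and fix a sequence $T\to\infty$. By Lemma 3.4, (3.13), tightness and uniform integrability, there is a compact set $\mathcal K\subset E$ with
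$$\sup_{v\in\mathcal K}f_T(w'+v)\ge c$$
for large $T$. We can take $\mathcal K$ to consist of pairs that vanish at $0$ and are $o(\eta)$ at infinity. By compactness, there is $\lambda$ such that $v\le\delta\eta+\lambda k$ for all $v\in\mathcal K$. Hence $f_T(w+\lambda k_T)\ge c$ eventually. The Cameron–Martin formula and the Cauchy–Schwarz inequality give
$$f_T(w+\lambda k_T)^2\le e^{\lambda^2\operatorname{Var}G_T}f_T(w)\,f_T(w+2\lambda k_T).$$
The upper bound from Step 1 now proves the claim.

Step 3: convergence. By Steps 1 and 2 and monotonicity, the concave functions $\ln f_T$ are locally uniformly bounded on the open set $E_+$ for large $T$. They are therefore locally equi-Lipschitz. Every sequence has a subsequence converging, uniformly on compact sets, to a continuous $f>0$. From (3.13),
$$h(w)=\mathbb Ef(w+N),\qquad w\in E_+.$$
Elements of the Cameron–Martin space of $N$ vanish at $0$, so shifting by them preserves $E_+$. The corresponding densities span a dense subspace of $L^2$. Thus $h$ determines $f(w+N)$ almost surely. Since $0$ lies in the support of $N$ and $f$ is continuous, $h$ determines $f(w)$. Consequently $f_T\to f$.

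Step 4: conclusion. For $x>0$ and $x+y>0$, the function $x+yq_T$ converges in $E$ to the constant pair $(x,x+y)$, and is bounded by $\max(x,x+y)$. Hence
$$\mathbb P\{M_T(y)>-x\}\sim f(x,x+y)\,\Pi_V(T),$$
and the left side is at most $K(1+x+|y|)^K\Pi_V(T)$. Dominated convergence in (3.4) proves both asymptotics, with
$$c_V=\frac12\int_0^\infty\!\!\int_0^\infty f(x,z)e^{-(x+z)/2}\,dx\,dz,\qquad c_{V,C}=\frac{e^{-C/2}}2\int_0^\infty f(-C,z)e^{-z/2}\,dz.$$

If $\varepsilon>1/2$, choose $\nu>1-\varepsilon$, so that $1+\kappa(\cdot,T)\to1+g$ in $E$. Apply Lemma 3.4 with the zero function in place of $g$. As in Step 3, its convergence is uniform on compact subsets of $E_+$. So $\Pi_V(T)$ is asymptotic to a positive multiple of $\mathbb P\{\inf\beta_T>-1\}\sim2/T$.

Finally, suppose $\kappa(t,T)\ge t^\theta$. By the law of the iterated logarithm, the constraint on $[r,T-r]$ is negligible for large $r$, uniformly in $T$. Hence $\Pi_V(T)\to\mathbb P\{B+g>-1\text{ on }[0,\infty)\}^2>0$. $\Box$

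We turn to the logarithmic results.

**Lemma 3.5.** *Let $I_1,\dots,I_n\subset[0,T]$ be closed intervals of length $\ell$, and put*
$$\mathcal E=\min_{s_1\in I_1,\dots,s_n\in I_n}n^{-2}\sum_{i,j}\gamma(s_i-s_j).$$
*Then for $\lambda\ge1$*
$$\ln\mathbb E\exp\Big(\lambda\inf_{[0,T]}Y\Big)\le-\sqrt2\,\lambda m(\ell)-\lambda^2\mathcal E+2\lambda(\lambda-1)\bar\gamma(T).$$

Proof of Lemma 3.5: For a standard Gaussian vector $\mathbf G$ and a Lipschitz function $f$, the inequality of Bobkov and Götze [2] states that
$$\mathbb E\exp\inf_y\big(f(y)+|\mathbf G-y|^2/2\big)\le\exp\mathbb Ef(\mathbf G).$$
Take $f(y)=\min_k\langle a_k,y\rangle$ and pass to the limit along finite sets. For any continuous centered Gaussian field $\Xi$ on a compact set, we obtain
$$\mathbb E\exp\inf\big(\Xi-\tfrac12\operatorname{Var}\Xi\big)\le\exp\mathbb E\inf\Xi.$$
Apply this to $\Xi(\mathbf s)=\sqrt2\,\lambda n^{-1}\sum_iV(s_i)$ on $I_1\times\dots\times I_n$. Here $\mathbb E\inf\Xi=-\sqrt2\,\lambda m(\ell)$, and
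$$\frac\lambda n\sum_iY(s_i)=\Xi-\tfrac12\operatorname{Var}\Xi-\frac{\lambda^2}{n^2}\sum_{i,j}\gamma(s_i-s_j)+\frac{2\lambda(\lambda-1)}n\sum_i\gamma(s_i).$$
The left side is at least $\lambda\inf Y$, and the claim follows. $\Box$

Proof of Theorem 2.6: Write $D=D(T)$, and let $\mu$ attain it. After a translation, $0$ belongs to the support of $\mu$. Optimality gives $\int\gamma(t-s)\mu(ds)\le D$ on $[0,T]$, with equality on the support. For $G=\sqrt2\int V\,d\mu$ this means
$$\int Y\,d\mu=G-2D,\qquad\operatorname{Var}G=2D,\qquad\operatorname{Cov}(\sqrt2V(t),G)\ge2\gamma(t)\quad\text{on }[0,T].\tag{3.14}$$
Thus $\mathcal G_V(T)\le\mathbb Ee^{G-2D}=e^{-D}$. Lemma 3.5 with $n=\lambda=1$ gives $\mathcal G_V(T)\le e^{-\sqrt2m(T)}$. Under the measure $d\mathbb Q=e^{G-D}d\mathbb P$, the mean of $Y$ is nonnegative on $[0,T]$ and that of $G$ is $2D$. By Jensen's inequality,
$$\mathcal G_V(T)=e^{-D}\,\mathbb E_{\mathbb Q}e^{\inf Y-G+2D}\ge e^{-D-\sqrt2m(T)}.$$
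This proves (2.2).

For (2.3) we may pass to subsequences. By Helly's theorem, assume that $\gamma(Tx)/\gamma(T)\to\psi(x)$ for $x\ge0$, with $\psi$ finite and nondecreasing. The function $e^{-\psi(|x|)}$ is measurable and positive definite. By Riesz's theorem [12] it agrees almost everywhere with a continuous function. Being monotone, $\psi$ is therefore continuous on $(0,\infty)$.

Redefine $\psi(0)=\psi(0+)$. The convergence is locally uniform on $(0,1]$, and $\gamma(Tx)\le(\psi(x)+o(1))\gamma(T)$ uniformly on $[0,1]$. Hence
$$D(T)\le(D_\psi+o(1))\gamma(T),\qquad D_\psi=\max_\mu\iint_{[0,1]^2}\psi(|x-y|)\,\mu(dx)\mu(dy).$$
Let $\varepsilon>0$. By continuity, there are $n$ disjoint closed intervals in $[0,1]$, of a common length $\delta$, such that
$$n^{-2}\sum_{i\ne j}\psi(|x_i-x_j|)\ge D_\psi-\varepsilon$$
for every choice of one point $x_i$ in each. Dilate them by $T$ and apply Lemma 3.5 with $\lambda=1$:
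$$-\ln\mathcal G_V(T)\ge D(T)+\sqrt2\,m(\delta T)-(\varepsilon+o(1))\gamma(T).$$
Finally, Gaussian concentration for the maxima over $\lceil1/\delta\rceil$ blocks gives
$$m(T)-m(\delta T)=O\big(\sqrt{\bar\gamma(T)}\big)=o(\gamma(T)).$$
Letting $\varepsilon\to0$ completes the proof. $\Box$

Proof of Theorem 2.7: The Sudakov–Fernique comparison with independent variables on the integers gives
$$m(T)\le\sqrt{2\bar\gamma(T)\ln(T+1)}+K\sqrt{\ln T}.\tag{3.15}$$
In case (a) this is $o(D(T))$. So (2.2) proves the first assertion, and $p_V\le e^{-C}\mathcal G_V$ gives the required upper bound on $p_V$. The Borel–Cantelli lemma also shows that $V(t)/\gamma(t)\to0$ almost surely.

In case (b), (3.3) shows that $\gamma(t)\sim t^2Q(t)$, which is nondecreasing. Hence $\gamma\sim\bar\gamma$. For $n$ equally spaced intervals of length $T/(2n)$, slow variation gives
$$\mathcal E\ge(1-1/n-o(1))\gamma(T).$$
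In particular $D\sim\gamma$.

We next show that $m(T)\sim\sqrt{2\gamma(T)\ln T}$, by the usual comparison with a tree. Fix $k$, put $N=\lfloor T^{1/k}\rfloor$, and consider the points $\sum_{i=1}^{k-1}\omega_iN^i$ with integers $0\le\omega_i<\lfloor N/2\rfloor$. If the highest digit in which two of them differ is the $i$th, their distance is at least $N^i/3$. By (b), the variogram at that distance is at least $(1-o(1))i\gamma(T)/k$.

Compare with a branching random walk of depth $k-1$, with $\lfloor N/2\rfloor$ children per vertex and step variance $(1-o(1))\gamma(T)/k$. The Sudakov–Fernique inequality and greedy descent in the tree give
$$m(T)\ge(1-1/k-o(1))\sqrt{2\gamma(T)\ln T}.$$
With (3.15) this proves the asymptotics of $m$, and (2.3) gives the first assertion.

Now take $\lambda=1+\sqrt{\ln T/\gamma(T)}$ and the intervals just described. Lemma 3.5 yields
$$\ln p_V(T,C)\le-\lambda C+\ln\mathbb Ee^{\lambda\inf Y}\le-(1-1/n-o(1))\lambda^2\gamma(T).$$
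Letting $n\to\infty$ gives the upper bound on $p_V$. Also, the Borell–TIS inequality along $t=e^k$ shows that almost surely
$$\limsup_{t\to\infty}|V(t)|\big/\sqrt{2\gamma(t)\ln t}\le1.$$

It remains to bound $p_V$ from below in both cases. Fix $\varepsilon>0$ and put $\lambda=(1+\varepsilon)\big(1+\sqrt{\ln T/D}\big)$. By the two almost sure bounds, and the monotonicity assumption in (b), there is $t_0$ such that for large $T$
$$\mathbb P\big\{\sqrt2\,|V(t)|\le2(\lambda-1)\gamma(t)\text{ for }t\in[t_0,T]\big\}\ge1/2.$$
The event $\{\sqrt2\sup_{[0,t_0]}|V|\le|C|/2\}$ has positive probability. The Gaussian correlation inequality [13] states that symmetric convex sets are positively correlated under a centered Gaussian law. So both events occur with probability at least some $\pi_0>0$ independent of $T$.

By (3.14), the persistence event has probability at least $\pi_0$ under the measure $e^{\lambda G-\lambda^2D}d\mathbb P$. Hölder's inequality gives
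$$p_V(T,C)\ge\pi_0^{1+1/\varepsilon}\,e^{-(1+\varepsilon)\lambda^2D}.$$
Let $T\to\infty$ and then $\varepsilon\to0$. $\Box$
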